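\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ \ }
\newcommand{\prf}{\par\medskip\noindent\emph{Proof.}\ \ }
\newcommand{\fin}{\ \ $\Box$\par\medskip}

\begin{document}
\title{\textbf{A short proof of the representation theorem for dynamically consistent nonlinear evaluations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}\ \ Zheng and Li, extending a theorem of Peng, proved that a suitably dominated dynamically consistent nonlinear evaluation ($\cF$-evaluation) is given by a backward stochastic differential equation (BSDE) whose generator is Lipschitz in $y$ and uniformly continuous in $z$. We give a short proof of their theorem in full. An interpolation argument shows that the value processes of the evaluation are It\^o processes, and McShane's extension formula turns their drifts into the generator. No Doob--Meyer decomposition, optional stopping theorem for the evaluation, or comparison theorem is needed. The argument also applies when the dominating generator is only uniformly continuous in both variables.

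\section{Introduction}

Peng's $g$-expectation [11] is a dynamically consistent nonlinear expectation defined by a BSDE. Coquet et al.\ [3] proved a converse: a translation invariant $\cF$-expectation dominated by the $g$-expectation with generator $\mu|z|$ is itself a $g$-expectation. Their method was carried over to other filtrations by Royer [15] and Cohen [1], to quadratic generators by Hu et al.\ [7], and to uniformly continuous generators by Zheng and Li [18].

Generators that depend on $y$ correspond to the wider class of $\cF$-evaluations. Peng [13] showed that an $\cF$-evaluation with $\cE_{s,t}[0]=0$ is a $g$-evaluation if
\begin{equation}
\cE_{s,t}[X]-\cE_{s,t}[X']\leq\cE^{\mu,\mu}_{s,t}[X-X'], \tag{1.1}
\end{equation}
where the right-hand side is defined by the generator $\mu|y|+\mu|z|$. Zheng and Li [19, Theorem 6.1] weakened (1.1) to
\begin{equation}
\cE_{s,t}[X]-\cE_{s,t}[X']\leq\cE^{\mu,\phi}_{s,t}[X-X'], \tag{1.2}
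\end{equation}
where the generator is $\mu|y|+\phi(|z|)$ for a modulus of continuity $\phi$. Such theorems identify the pricing rules and risk measures that come from BSDEs. For instance, Ferrari et al.\ [5] recently used Peng's theorem to characterize these risk measures by their acceptance sets.

The proofs in [13] and [19] are long, because they first build a martingale theory for the abstract evaluation. They add a dividend process to $\cE$, regularize paths, extend $\cE$ to stopping times, prove optional stopping, solve and compare BSDEs under $\cE$, and obtain a Doob--Meyer decomposition under $\cE$ by penalization. The generator is then a limit of drifts of test supermartingales. Zheng [17] gave a simpler route for $\cF$-expectations with independent increments, whose generators are deterministic and independent of $y$. For the general theorem under (1.2), we know of no proof other than that of [19].

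This paper proves the general theorem without that machinery. From BSDE theory we use only the existence and uniqueness theorem that is needed to define $g$-evaluations. The proof differs from those of [13, 19] in three ways.
\begin{itemize}
\item[(i)] The earlier proofs obtain the It\^o decomposition of $\cE_{\cdot,t}[X]$, and an inequality between the drifts of two such processes, from the decomposition of $g$-supermartingales due to Peng [12]. See [3, Lemma 5.3], [13, Proposition 6.6 and Corollary 6.7] and [19, Lemma 4.9]. We reach the same facts by interpolating at finitely many times with an explicit It\^o process (Lemma 2.4) and refining the partition. Discretization followed by weak compactness goes back to Rao [14], and our argument for the convergence of the martingale parts is that of Lepeltier and San Mart\'{\i}n [9]. Pasting solutions at a hitting time is also a familiar device; see, e.g., the proof of [17, Theorem 2.7].
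\item[(ii)] We do not compute $g$ at a prescribed point $(y,z)$. The drift inequality says that the drift is already a uniformly continuous function of $(Y,Z)$ along the value processes. It is enough to extend this function, which McShane's formula [10] does. This removes the need for $\cE$-supermartingales.
\item[(iii)] Uniqueness of $g$ follows from the flow of an ordinary differential equation, in place of a limit formula for generators. For earlier uses of forward equations to identify generators, see Coquet et al.\ [2] and Shi et al.\ [16].
\end{itemize}

Section 2 treats processes that lie between two $g$-evaluations. Section 3 applies the result to dominated $\cF$-evaluations. Section 4 proves the representation theorem, and then addresses a question left open in [19, Remark 6.5(iii)].

\section{$g$-evaluations and processes between them}

Fix $T>0$ and a $d$-dimensional Brownian motion $B$ on a complete probability space $(\Omega,\cF,P)$, with augmented natural filtration $(\cF_t)$. We write $L^2(\cF_t)$ for the square integrable $\cF_t$-measurable real random variables. We write $L^2_\cF(0,t)$ for the Hilbert space of predictable processes, with values in $\R$ or $\R^d$ according to context, such that
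$$\|\psi\|^2:=E\int_0^t|\psi_s|^2ds<\infty.$$
Relations between random variables hold $P$-a.s., and ``a.e.'' refers to $dP\times ds$. Integrands that agree a.e.\ are identified.

Let $\mu>0$. Let $\phi:\R_+\to\R_+$ be continuous, increasing and subadditive, with $\phi(0)=0$ and $\phi(u)\leq\nu(1+u)$ for a constant $\nu$. For $x=(y,z)\in\R^{1+d}$, put
$$G(x):=\mu|y|+\phi(|z|).$$
Then $G$ is continuous and nonnegative, and with $\kappa=\mu\vee\nu$,
\begin{equation}
\begin{gathered}
G(0)=0,\qquad G(-x)=G(x),\qquad G(x+x')\leq G(x)+G(x'),\\
G(y,z)\leq\kappa(1+|y|+|z|).
\end{gathered}\tag{2.1}
\end{equation}
A generator is a map $g:\Omega\times[0,T]\times\R^{1+d}\to\R$ that is progressively measurable for each fixed $x$. We consider three conditions on it.
\begin{itemize}
\item (A1). A.e., $|g(s,x)-g(s,x')|\leq G(x-x')$ for all $x,x'\in\R^{1+d}$.
\item (A2). $g(\cdot,x)\in L^2_\cF(0,T)$ for each $x\in\R^{1+d}$.
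\item (A3). $g(s,0)=0$ a.e.
\end{itemize}
Under (A1)--(A3), for each $t\in[0,T]$ and $X\in L^2(\cF_t)$, the BSDE
\begin{equation}
Y_s=X+\int_s^tg(r,Y_r,Z_r)dr-\int_s^tZ_rdB_r,\qquad s\in[0,t], \tag{2.2}
\end{equation}
has exactly one solution (see [9] for existence and [4] for uniqueness; see also [8]). Here and below, a solution is a pair with $Y$ continuous and adapted, $E\sup_s|Y_s|^2<\infty$ and $Z\in L^2_\cF(0,t)$.

\head{Definition 2.1} The $g$-evaluation of $X$ is $\cE^g_{s,t}[X]:=Y_s$, where $(Y,Z)$ solves (2.2).
\medskip

Both $G$ and $-G$ satisfy (A1)--(A3), and $\cE^G$ is the evaluation $\cE^{\mu,\phi}$ in (1.2). Since $G$ is even, $\cE^{-G}_{s,t}[X]=-\cE^G_{s,t}[-X]$.

\head{Definition 2.2} An \emph{It\^o process} on $[0,t]$ with \emph{coefficients} $(b,V)$ is a continuous process
$$U_s=U_0-\int_0^sb_rdr+\int_0^sV_rdB_r,\qquad U_0\in\R,\quad b,V\in L^2_\cF(0,t).$$
We call it \emph{admissible} if $|b|\leq G(U,V)$ a.e.
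\medskip

The coefficients are determined a.e.\ by $U$ and depend linearly on it. Moreover $E\sup_s|U_s|^2<\infty$, and It\^o's formula gives
\begin{equation}
E|U_s|^2+E\int_s^t|V_r|^2dr=E|U_t|^2+2E\int_s^tU_rb_rdr. \tag{2.3}
\end{equation}
We begin with the standard a priori estimate.

\head{Lemma 2.3} \textit{Every admissible It\^o process on $[0,t]$ satisfies $\|b\|^2+\|V\|^2\leq C(1+E|U_t|^2)$, where $C$ depends only on $\kappa$ and $T$.}

\prf By (2.1), $2|Ub|\leq\frac12|V|^2+c(1+|U|^2)$ with $c=3\kappa+2\kappa^2$. Hence (2.3) gives
$$E|U_s|^2+\frac12E\int_s^t|V_r|^2dr\leq E|U_t|^2+c\int_s^t(1+E|U_r|^2)dr.$$
By Gronwall's inequality, $1+E|U_s|^2\leq e^{cT}(1+E|U_t|^2)$. The display with $s=0$ now bounds $\|V\|$, and $|b|\leq\kappa(1+|U|+|V|)$ bounds $\|b\|$.\fin

For the rest of this section, let $t\in(0,T]$, and let $Y_s\in L^2(\cF_s)$, $s\in[0,t]$, be random variables such that
\begin{equation}
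\cE^{-G}_{r,s}[Y_s]\leq Y_r\leq\cE^G_{r,s}[Y_s],\qquad 0\leq r\leq s\leq t. \tag{2.4}
\end{equation}
No regularity in $s$ is assumed. To join $Y_r$ to $Y_s$, we stay at $Y_r$ until one of the two BSDE solutions in (2.4) reaches that level, and then follow that solution.

\head{Lemma 2.4} \textit{For each finite partition of $[0,t]$, there is an admissible It\^o process $U$ on $[0,t]$ with $U_s=Y_s$ at every partition point $s$.}

\prf Let $r<s$ be consecutive partition points. Let $(U^\pm,V^\pm)$ solve the BSDE with generator $\pm G$ and terminal value $Y_s$ at time $s$, and put $b^\pm=\pm G(U^\pm,V^\pm)$. The continuous adapted process
$$(U^+_u-Y_r)(U^-_u-Y_r),\qquad u\in[r,s],$$
is nonpositive at $u=r$ by (2.4), and equals $(Y_s-Y_r)^2\geq0$ at $u=s$. So its first zero $\sigma$ is a stopping time with values in $[r,s]$. Let $A=\{U^+_\sigma=Y_r\}\in\cF_\sigma$. On $A^c$ we have $U^-_\sigma=Y_r$. On $(r,s]$, define the predictable, square integrable pair
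$$(b,V):=1_{(\sigma,s]}\big(1_A(b^+,V^+)+1_{A^c}(b^-,V^-)\big).$$
Then, for $u\in[r,s]$,
$$U_u:=Y_r-\int_r^ub_vdv+\int_r^uV_vdB_v=1_AU^+_{u\vee\sigma}+1_{A^c}U^-_{u\vee\sigma}.$$
Thus $U_r=Y_r$ and $U_s=Y_s$. Also $b=0$ on $(r,\sigma]$ and $|b|=G(U,V)$ on $(\sigma,s]$. Joining these finitely many pieces gives the required process.\fin

\head{Proposition 2.5} \textit{Under (2.4), $Y$ has a version that is an admissible It\^o process.}

\prf The processes given by Lemma 2.4 all end at $Y_t$. By Lemma 2.3, their coefficients satisfy $\|b\|\leq M$, with $M$ independent of the partition. Let $U^n$, with coefficients $(b^n,V^n)$, correspond to the partition $\{it/n:0\leq i\leq n\}$.

Fix $s\in[0,t]$, and let $s'$ be the first point of this partition with $s'\geq s$. Let $U$, with coefficients $(b,V)$, correspond to a partition containing $s$ and $s'$. Since $U_s=Y_s$ and $U_{s'}=Y_{s'}=U^n_{s'}$,
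$$U^n_s-Y_s=E\Big[\int_s^{s'}(b^n_r-b_r)dr\,\Big|\,\cF_s\Big].$$
The Cauchy--Schwarz inequality gives
\begin{equation}
E|U^n_s-Y_s|^2\leq4M^2T/n,\qquad s\in[0,t]. \tag{2.5}
\end{equation}
In particular, $\|U^n-U^m\|\to0$ as $n,m\to\infty$. Apply (2.3) to $U^n-U^m$, which vanishes at $t$:
$$\|V^n-V^m\|^2\leq2\|U^n-U^m\|\,\|b^n-b^m\|\leq4M\|U^n-U^m\|\to0.$$
So $V^n$ converges in $L^2_\cF(0,t)$ to some $Z$. Along a subsequence, the bounded sequence $b^n$ converges weakly in $L^2_\cF(0,t)$ to some $a$. For fixed $s$, both integrals in Definition 2.2 are bounded linear maps into $L^2(\cF_s)$, hence weakly continuous. Together with (2.5), this gives
$$Y_s=Y_0-\int_0^sa_rdr+\int_0^sZ_rdB_r\qquad\text{for each }s\in[0,t].$$
We take the right-hand side as our version of $Y$.

By (2.5), $U^n\to Y$ in $L^2_\cF(0,t)$. Since $G$ is continuous and has linear growth, $G(U^n,V^n)$ converges to $G(Y,Z)$ in measure and has uniformly integrable squares. It therefore converges in $L^2_\cF(0,t)$. The inequalities $G(U^n,V^n)\pm b^n\geq0$ are preserved by weak limits, so $|a|\leq G(Y,Z)$ a.e.\fin

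\section{Dominated $\cF$-evaluations}

We use the axioms of [13] and the hypotheses of [19].

\head{Definition 3.1} An \emph{$\cF$-evaluation} is a family of maps $\cE_{s,t}:L^2(\cF_t)\to L^2(\cF_s)$, $0\leq s\leq t\leq T$, such that for $r\leq s\leq t$ and $X,X'\in L^2(\cF_t)$:
\begin{itemize}
\item[(i)] $\cE_{s,t}[X]\geq\cE_{s,t}[X']$ whenever $X\geq X'$;
\item[(ii)] $\cE_{t,t}[X]=X$;
\item[(iii)] $\cE_{r,s}[\cE_{s,t}[X]]=\cE_{r,t}[X]$;
\item[(iv)] $1_A\cE_{s,t}[X]=1_A\cE_{s,t}[1_AX]$ for $A\in\cF_s$.
\end{itemize}
The following hypotheses are required for all $0\leq s\leq t\leq T$ and $X,X'\in L^2(\cF_t)$.
\begin{itemize}
\item (H1). $\cE_{s,t}[X]-\cE_{s,t}[X']\leq\cE^G_{s,t}[X-X']$.
\item (H2). $\cE_{s,t}[0]=0$.
\end{itemize}

Let $I$ be the set of pairs $\alpha=(t,X)$ with $t\in(0,T]$ and $X\in L^2(\cF_t)$. For such a pair, write $t_\alpha=t$ and define the value process $Y^\alpha_s:=\cE_{s,t}[X]$, $s\in[0,t]$.

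\head{Lemma 3.2} \textit{Let an $\cF$-evaluation satisfy (H1) and (H2). Then each $Y^\alpha$ has a version that is an It\^o process. Denote its coefficients by $(a^\alpha,Z^\alpha)$ and put $x^\alpha=(Y^\alpha,Z^\alpha)$. For all $\alpha,\beta\in I$,}
\begin{align}
|a^\alpha|&\leq G(x^\alpha)&&\text{a.e. on }\Omega\times[0,t_\alpha], \tag{3.1}\\
|a^\alpha-a^\beta|&\leq G(x^\alpha-x^\beta)&&\text{a.e. on }\Omega\times[0,t_\alpha\wedge t_\beta]. \tag{3.2}
\end{align}

\prf Let $r\leq s\leq t_\alpha\wedge t_\beta$. By axiom (iii), $Y^\alpha_r=\cE_{r,s}[Y^\alpha_s]$, and likewise for $\beta$. Applying (H1) to $Y^\alpha_s$ and $Y^\beta_s$ in both orders gives
$$\cE^{-G}_{r,s}[Y^\alpha_s-Y^\beta_s]\leq Y^\alpha_r-Y^\beta_r\leq\cE^G_{r,s}[Y^\alpha_s-Y^\beta_s].$$
Thus $Y^\alpha-Y^\beta$ satisfies (2.4). By Proposition 2.5, it has a version that is an admissible It\^o process. For $\beta=(T,0)$, (H2) gives $Y^\beta=0$, which proves the first assertion and (3.1). For general $\beta$, the coefficients of $Y^\alpha-Y^\beta$ must then be $(a^\alpha-a^\beta,Z^\alpha-Z^\beta)$, and admissibility is (3.2).\fin

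\section{Representation of dominated $\cF$-evaluations}

We shall use the existence of essential infima [6, Section A.5] in the following form. On a finite measure space, every nonempty family of real measurable functions has a countable subfamily whose infimum lies a.e.\ below each member of the family. The next result is [19, Theorem 6.1].

\head{Theorem 4.1} \textit{Let an $\cF$-evaluation $\cE$ satisfy (H1) and (H2). Then there is a generator $g$ satisfying (A1)--(A3) such that}
$$\cE_{s,t}[X]=\cE^g_{s,t}[X],\qquad 0\leq s\leq t\leq T,\quad X\in L^2(\cF_t).$$
\textit{If $\bar g$ is another such generator, possibly with different $\mu$ and $\phi$ in (A1), then a.e.\ we have $\bar g(s,x)=g(s,x)$ for all $x\in\R^{1+d}$.}

\prf \textbf{Step I: construction.} Set $a^\alpha=0$ on the predictable null set where (3.1) fails, so that (3.1) holds everywhere. For $o=(T,0)$, take $a^o\equiv0$ and $x^o\equiv0$. Define
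$$h^\alpha(s,x):=\begin{cases}a^\alpha_s+G(x-x^\alpha_s),&s\leq t_\alpha,\\ G(x),&s>t_\alpha.\end{cases}$$
For fixed $x$, this process is predictable. By (2.1) and (3.1), we have everywhere
\begin{equation}
h^\alpha(s,x)\geq-G(x),\qquad h^o(s,x)=G(x),\qquad |h^\alpha(s,x)-h^\alpha(s,x')|\leq G(x-x'). \tag{4.1}
\end{equation}
For each $q\in\Q^{1+d}$, choose a countable subset of $I$ that realizes the essential infimum of $\{h^\alpha(\cdot,q):\alpha\in I\}$ with respect to $dP\times ds$. Let $J$ be the union of these subsets and $\{o\}$. It is countable. Set
$$g(s,x):=\inf_{\beta\in J}h^\beta(s,x).$$
Then $g(\cdot,x)$ is predictable. By (4.1), both $|g(s,x)|\leq G(x)$ and the inequality in (A1) hold at every $(\omega,s)$. So $g$ satisfies (A1)--(A3).

\medskip
\textbf{Step II: representation.} Fix $\alpha=(t,X)\in I$. Outside a null set, $g(s,q)\leq h^\alpha(s,q)$ for all $q\in\Q^{1+d}$, and hence, by continuity, for all $q\in\R^{1+d}$. Taking $q=x^\alpha_s$ gives $g(s,x^\alpha_s)\leq a^\alpha_s$ a.e.\ on $\Omega\times[0,t]$.

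Conversely, for each $\beta\in J$ we have $h^\beta(s,x^\alpha_s)\geq a^\alpha_s$ a.e.\ on $\Omega\times[0,t]$. This follows from (3.2) when $s\leq t_\beta$, and from (3.1) when $s>t_\beta$. Since $J$ is countable, we conclude that
\begin{equation}
g(s,Y^\alpha_s,Z^\alpha_s)=a^\alpha_s\qquad\text{a.e. on }\Omega\times[0,t]. \tag{4.2}
\end{equation}
By axiom (ii), $Y^\alpha_t=X$. Thus $(Y^\alpha,Z^\alpha)$ solves (2.2), that is, $\cE_{s,t}[X]=\cE^g_{s,t}[X]$. The remaining case $t=0$ is axiom (ii).

\medskip
\textbf{Step III: uniqueness.} For $(y,z)\in\R^{1+d}$, consider the forward equation
$$Y^{y,z}_s=y-\int_0^sg(r,Y^{y,z}_r,z)dr+zB_s,\qquad s\in[0,T].$$
For each $\omega$, this is an ordinary differential equation for $Y^{y,z}-zB$ with Lipschitz constant $\mu$. Its unique solution is adapted, by Picard iteration. By Gronwall's inequality, it is continuous in $y$ and $E\sup_s|Y^{y,z}_s|^2<\infty$. The equation can also be solved pathwise backward from any value at time $s$, so $y\mapsto Y^{y,z}_s(\omega)$ maps $\R$ onto $\R$. Consequently, for each $(\omega,s)$,
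\begin{equation}
\{(Y^{y,z}_s(\omega),z):(y,z)\in\Q^{1+d}\}\quad\text{is dense in }\R^{1+d}. \tag{4.3}
\end{equation}
The pair $(Y^{y,z},z)$ solves (2.2) with terminal value $Y^{y,z}_T$. Hence
$$Y^{y,z}_s=\cE^g_{s,T}[Y^{y,z}_T]=\cE^{\bar g}_{s,T}[Y^{y,z}_T],\qquad s\in[0,T].$$
Comparing the coefficients of these It\^o processes gives $g(s,Y^{y,z}_s,z)=\bar g(s,Y^{y,z}_s,z)$ a.e. Outside a single null set, this holds for all rational $(y,z)$ and both generators are continuous in $x$. By (4.3), they agree there for all $x$.\fin

This completes the proof of the main theorem. We end with a by-product. Zheng and Li [19, Remark 6.5(iii)] asked whether the dominating generator may be replaced by
\begin{equation}
G(y,z)=\phi_1(|y|)+\phi_2(|z|), \tag{4.4}
\end{equation}
where $\phi_1$ and $\phi_2$ have the properties of $\phi$. The obstacle they noted is that the BSDE may then have several solutions. We therefore state both the hypothesis and the conclusion in terms of some solution.
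\begin{itemize}
\item (H1$'$). For all $0\leq s\leq t\leq T$ and $X,X'\in L^2(\cF_t)$, the BSDE with generator (4.4) and terminal value $X-X'$ at time $t$ has a solution $(U,V)$ with $\cE_{s,t}[X]-\cE_{s,t}[X']\leq U_s$.
\end{itemize}

\head{Corollary 4.2} \textit{Let an $\cF$-evaluation $\cE$ satisfy (H1$'$) and (H2). Then there is a unique generator $g$, satisfying (A1)--(A3) with $G$ as in (4.4), such that for every $(t,X)\in I$ a version of $\cE_{\cdot,t}[X]$ is the first component of a solution of (2.2).}

\prf The function (4.4) is continuous and nonnegative, and satisfies (2.1) for some $\kappa$. Read the outer terms of (2.4) as the values at time $r$ of some solutions of the two BSDEs, which may depend on $r$ and $s$. This is all that Lemma 2.4 uses. So the arguments from Lemma 2.3 to (4.2) are unchanged, and they give existence.

Let $\bar g$ be another such generator. Comparing coefficients gives $g(s,x^\alpha_s)=\bar g(s,x^\alpha_s)$ a.e.\ on $\Omega\times[0,t_\alpha]$ for each $\alpha\in I$. Fix $x=(y,z)$ and an interval $[r,t]\subset[0,T]$ of length $\delta>0$. Take $\alpha=(t,y+z(B_t-B_r))$ and put $D=E\int_r^t|x^\alpha_s-x|^2ds<\infty$. For $s\in[r,t]$,
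$$\big(Y^\alpha_s-y-z(B_s-B_r)\big)+\int_s^t(Z^\alpha_u-z)dB_u=\int_s^ta^\alpha_udu.$$
The two terms on the left are orthogonal in $L^2(\cF_t)$. By (3.1) and (2.1),
$$E|Y^\alpha_s-y-z(B_s-B_r)|^2+E\int_s^t|Z^\alpha_u-z|^2du\leq\delta E\int_r^t|a^\alpha_u|^2du\leq C\delta(\delta+D).$$
Since $E|z(B_s-B_r)|^2\leq|z|^2\delta$, it follows that $D\leq C'\delta(\delta+D)$. Here $C$ and $C'$ depend only on $x$, $\kappa$ and $T$. Thus $D\leq2C'\delta^2$ for small $\delta$.

Now divide $[0,T]$ into $n$ equal intervals, and let $\xi^n$ equal the corresponding process $x^\alpha$ on each of them. Then $E\int_0^T|\xi^n_s-x|^2ds=O(1/n)$ and $g(s,\xi^n_s)=\bar g(s,\xi^n_s)$ a.e. Passing to an a.e.\ convergent subsequence gives $g(s,x)=\bar g(s,x)$ a.e. Applying this to all rational $x$ and using continuity proves uniqueness.\fin

\head{Remark 4.3}
\begin{itemize}
\item[(i)] For $\phi(u)=\mu u$, Theorem 4.1 gives Peng's theorem [13, Theorem 3.1].
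\item[(ii)] Axioms (i) and (iv) of Definition 3.1 were not used. Both results therefore hold without assuming them.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{1} S. N. Cohen, Representing filtration consistent nonlinear expectations as $g$-expectations in general probability spaces, Stochastic Process. Appl. 122 (2012) 1601--1626.
\bibitem{2} F. Coquet, Y. Hu, J. M\'emin, S. Peng, A general converse comparison theorem for backward stochastic differential equations, C. R. Acad. Sci. Paris, Ser. I 333 (2001) 577--581.
\bibitem{3} F. Coquet, Y. Hu, J. M\'emin, S. Peng, Filtration-consistent nonlinear expectations and related $g$-expectations, Probab. Theory Related Fields 123 (2002) 1--27.
\bibitem{4} S. Fan, L. Jiang, Uniqueness result for the BSDE whose generator is monotonic in $y$ and uniformly continuous in $z$, C. R. Acad. Sci. Paris, Ser. I 348 (2010) 89--92.
\bibitem{5} M. Ferrari, R. J. A. Laeven, E. Rosazza Gianin, M. Zullino, Characterization of BSDE-induced dynamic risk measures via acceptance sets, arXiv:2611.35922.
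\bibitem{6} H. F\"ollmer, A. Schied, Stochastic Finance: An Introduction in Discrete Time, 4th ed., De Gruyter, 2016.
\bibitem{7} Y. Hu, J. Ma, S. Peng, S. Yao, Representation theorems for quadratic $\cF$-consistent nonlinear expectations, Stochastic Process. Appl. 118 (2008) 1518--1551.
\bibitem{8} G. Jia, Backward stochastic differential equations with a uniformly continuous generator and related $g$-expectation, Stochastic Process. Appl. 120 (2010) 2241--2257.
\bibitem{9} J.-P. Lepeltier, J. San Mart\'{\i}n, Backward stochastic differential equations with continuous coefficient, Statist. Probab. Lett. 32 (1997) 425--430.
\bibitem{10} E. J. McShane, Extension of range of functions, Bull. Amer. Math. Soc. 40 (1934) 837--842.
\bibitem{11} S. Peng, Backward SDE and related $g$-expectation, in: Backward Stochastic Differential Equations, Pitman Res. Notes Math. Ser. 364, Longman, 1997, 141--159.
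\bibitem{12} S. Peng, Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob--Meyer's type, Probab. Theory Related Fields 113 (1999) 473--499.
\bibitem{13} S. Peng, Dynamically consistent nonlinear evaluations and expectations, arXiv:math/0501415.
\bibitem{14} K. M. Rao, On decomposition theorems of Meyer, Math. Scand. 24 (1969) 66--78.
\bibitem{15} M. Royer, Backward stochastic differential equations with jumps and related non-linear expectations, Stochastic Process. Appl. 116 (2006) 1358--1376.
\bibitem{16} X. Shi, S. Fan, L. Jiang, Converse comparison of $g$-expectations and uniqueness of generators of BSDEs: a novel approach and some sharp results, arXiv:2611.34304.
\bibitem{17} S. Zheng, On $g$-expectations and filtration-consistent nonlinear expectations, arXiv:2302.07793.
\bibitem{18} S. Zheng, S. Li, Representation for filtration-consistent nonlinear expectations under a general domination condition, arXiv:1502.01620.
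\bibitem{19} S. Zheng, S. Li, On the representation for dynamically consistent nonlinear evaluations: uniformly continuous case, arXiv:1506.02577.
\end{thebibliography}

\end{document}
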